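# Sharp curvature thresholds for normality of complete conformally flat metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Wang and Y. Wang proved that a complete metric $g=e^{2u}|dx|^2$ on $\mathbb R^n$ is normal if $Q_g\in L^1$ and $R_g^-\in L^{n/2}$. We weaken both hypotheses. Only the negative part of $Q_g$ need be integrable, and the integral of $(R_g^-)^{n/2}$ over a geodesic ball of radius $r$ may grow like $c(\log r)^n$ for any $c$ below an explicit optimal constant. For metrics of finite total $Q$-curvature we also characterize normality intrinsically, with sharp gaps. For example, $g$ is normal if and only if its geodesic balls have at most Euclidean volume growth.

## 1. Introduction

Throughout, $n\ge4$ is even and $g=e^{2u}|dx|^2$ is a smooth **complete** metric on $\mathbb R^n$. Its $Q$-curvature and scalar curvature are given by
$$Q_ge^{nu}=(-\Delta)^{n/2}u,\qquad R_ge^{2u}=-2(n-1)\Delta u-\kappa_n|\nabla u|^2,\tag{1}$$
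where $\kappa_n=(n-1)(n-2)$. Put $\gamma_n=(n-1)!\,|S^n|/2$ and $\mu=\gamma_n^{-1}Q_g\,dV_g$. For a finite signed measure $\sigma$ with continuous density, let
$$v_\sigma(x)=\int\log\frac{|y|}{|x-y|}\,d\sigma(y).$$
The metric has *finite total $Q$-curvature* if $\int|Q_g|\,dV_g<\infty$. It is *normal* if, in addition, $u-v_\mu$ is constant.

We write $d(x)=\operatorname{dist}_g(0,x)$ and $D_r=\{d<r\}$. The Euclidean ball of radius $\rho$ about $0$ is $B_\rho$, and $\omega_n=|B_1|$. Gradients, norms and unmarked integrals are Euclidean.

### Previous results

In dimension two, Huber [H] showed that completeness and integrability of the negative part of the curvature imply normality. For $n\geq4$ this fails, as $u=|x|^2$ shows. The following criteria are known. All of them assume finite total $Q$-curvature.

* Chang, Qing and Yang [CQY] proved normality when $R_g\ge0$ near infinity. See [F, NX] for $n>4$.
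* Wang and Wang [WW] proved normality when $\int(R_g^-)^{n/2}dV_g<\infty$.
* Zhang [Z] gave a criterion based on decay of $Q_g$.
* Li [L1, L2] proved that $g$ is normal if and only if $V_g(B_\rho)$ grows at most polynomially in the Euclidean radius $\rho$. The paper [L1] has further criteria in terms of integrals over Euclidean balls, involving $|u|$, $|\Delta u|$ and the scalar curvature.
* Li [L3] proved, without assuming completeness, that $g$ is normal if and only if $\inf_x\liminf_{\rho\to\infty}\rho^{3-n}\int_{\partial B_\rho(x)}R_ge^{2u}>-\infty$.

These characterizations are stated in the Euclidean background. The one-sided hypothesis $Q_g^-\in L^1$ appears in work of Ma and Qing [MQ], who prove finiteness of singular sets when $n=4$ and $R_g\geq 0$.

### New results

Define
$$\Lambda(g)=\limsup_{r\to\infty}\frac1{(\log r)^n}\int_{D_r}(R_g^-)^{n/2}dV_g,\qquad \Lambda_n=2^{n-1}\omega_n\kappa_n^{n/2}.$$
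For instance, $\Lambda_4=144\pi^2$.

**Theorem 1.** *If $\int Q_g^-\,dV_g<\infty$ and $\Lambda(g)<\Lambda_n$, then $g$ has finite total $Q$-curvature and is normal.*

The constant is optimal: $e^{2|x|^2}|dx|^2$ has $Q_g=0$ and $\Lambda(g)=\Lambda_n$, and it is not normal. The theorem is also false with $Q_g^+$ in place of $Q_g^-$. Both facts are checked in Section 7.

By Theorem 1, the Chern–Gauss–Bonnet formula for complete normal metrics [CQY, F, NX] holds under these weaker hypotheses:
$$1-\frac1{\gamma_n}\int Q_g\,dV_g=\lim_{\rho\to\infty}\frac{\operatorname{Area}_g(\partial B_\rho)^{n/(n-1)}}{(n^n\omega_n)^{1/(n-1)}V_g(B_\rho)}.$$

The proof of Theorem 1 uses the following Euclidean criterion.

**Theorem 2.** *If $\int Q_g^-\,dV_g<\infty$, the following are equivalent:*

* (i) *$g$ has finite total $Q$-curvature and is normal;*
* (ii) $\int_{B_\rho}|u|=o(\rho^{n+2})$;
* (iii) $\liminf_{\rho\to\infty}\rho^{-n-2}\int_{B_\rho}R_ge^{2u}\ge0$.

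For complete metrics this strengthens the criterion of [L3] in two ways. Nothing is assumed about $Q_g^+$, and the allowed size of the negative part of $\int_{B_\rho}R_ge^{2u}$ increases from $O(\rho^{n-2})$ to the optimal $o(\rho^{n+2})$.

The third theorem describes how normality fails. For $\varepsilon>0$ put
$$E_\varepsilon=\{d>1,\ |d^2R_g+\kappa_n|<\varepsilon\},\qquad 
\Theta_\varepsilon=\limsup_{r\to\infty}\frac1{(\log r)^n}\int_{E_\varepsilon\cap D_r}d^{-n}\,dV_g .$$

**Theorem 3.** *Suppose $g$ has finite total $Q$-curvature, and let $h=u-v_\mu$.*

* (a) *If $g$ is normal, then $V_g(D_r)=O(r^n)$ and $\int_{D_r}|R_g|\,dV_g=O(r^{n-2})$.*
* (b) *If $g$ is not normal, then $\Theta_\varepsilon\ge2^{n-1}\omega_n$ for every $\varepsilon>0$. Equality forces $h=a|x-x_0|^2+c$ with $a>0$. Moreover, $\Theta_\varepsilon=\infty$ unless $h$ is a polynomial with positive definite leading form.*

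Part (a) follows from standard potential estimates; compare [CQY, L1, LX]. The main new content is (b).

**Corollary 4.** *If $g$ has finite total $Q$-curvature, the following are equivalent:*

1. *$g$ is normal;*
2. $V_g(D_r)=O(r^n)$;
3. $\displaystyle\limsup_{r\to\infty}\frac{V_g(D_r)}{r^n(\log r)^{n-1}}<2^{n-1}\omega_n$;
4. $\int_{D_r}|R_g|\,dV_g=O(r^{n-2})$;
5. $\displaystyle\limsup_{r\to\infty}\frac{\int_{D_r}R_g^-\,dV_g}{r^{n-2}(\log r)^{n-1}}<n(n-1)2^{n-1}\omega_n$.

*These conditions hold if $\liminf_{x\to\infty}d^2R_g>-(n-1)(n-2)$. They also hold if $R_g^-$ lies in weak $L^p(dV_g)$ for some $0<p\le n/2$. All three constants, and the bound $p\le n/2$, are optimal.*

To my knowledge, Theorems 1, 2 and 3(b), and the resulting characterizations in Corollary 4, are new.

## 2. Preliminaries

Multiplying the scalar curvature equation by $\zeta^2$, with $\zeta$ Lipschitz and compactly supported, gives
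$$\int\zeta^2|\nabla u|^2=-\frac1{\kappa_n}\int\zeta^2R_ge^{2u}+\frac4{n-2}\int\zeta\,\nabla\zeta\cdot\nabla u.\tag{2}$$
For a $C^1$ function $w$, put $w^*(x)=\max_{0\le t\le1}|w(tx)|$. Integration along rays gives
$$\int_{S^{n-1}}w^*(\rho\theta)\,d\theta\le C|w(0)|+\int_{B_\rho}|\nabla w|\,|x|^{1-n}.\tag{3}$$

Let $v=v_\sigma$ and $I_k(x)=\int|x-y|^{-k}\,d|\sigma|(y)$. Then $v\in C^2$, and $(-\Delta)^{n/2}v=\gamma_n\sigma$ as distributions. Also
$$|\nabla v|\le I_1,\qquad |\Delta v|\le(n-2)I_2,\qquad I_1^2\le\|\sigma\|I_2.$$

**Lemma 5.** *For all $x\in\mathbb R^n$, $s>0$, $\rho\geq2$ and $1\le p\le3/2$,*
$$\int_{B_s(x)}I_2^p\le Cs^{n-2p},\qquad \int_{B_s(x)}I_1\le Cs^{n-1},\tag{4}$$
$$\int_{S^{n-1}}v^*(\rho\theta)\,d\theta\le C\log\rho,\tag{5}$$
$$\int_0^s\max_{|y-x|=t}|v(y)-v(x)|\,dt\le Cs^2I_1(x).\tag{6}$$

*Proof.* Minkowski's inequality gives (4), since $2p<n$. Estimate (5) follows from (3) and (4) by summing over dyadic annuli.

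For (6), let $k(\tau)=\log(1+\tau)+\bigl|\log|1-\tau|\bigr|$. Then $\int_0^Tk\le CT^2$ for all $T>0$. If $|y-x|=t$, then
$$\Bigl|\log\frac{|y-\xi|}{|x-\xi|}\Bigr|\le k\Bigl(\frac t{|x-\xi|}\Bigr).$$
Integrate in $t$ and against $d|\sigma|(\xi)$. ∎

We use the standard facts that polyharmonic functions are analytic and satisfy interior derivative estimates. The next observation also appears in [L2].

**Lemma 6.** *Suppose $g$ has finite total $Q$-curvature and $h=u-v_\mu$ is a nonconstant polynomial. Then its leading form is nonnegative. In particular, $\deg h\ge2$.*

*Proof.* By (5), $\sum_k k^{-3}v_\mu^*(2^k\theta)<\infty$ for almost every $\theta$. So $v_\mu(t\theta)=O(\log^3t)$ along almost every ray. If the leading form were negative somewhere, one such ray would have finite $g$-length. ∎

## 3. Proof of Theorem 2

**(i) ⇒ (iii).** By (1) and (4), $\int_{B_\rho}|R_g|e^{2u}=O(\rho^{n-2})$.

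**(iii) ⇒ (ii).** In (2), take $\zeta$ radial and nonincreasing, equal to $1$ on $B_\rho$, zero outside $B_{2\rho}$, and with $|\nabla\zeta|\le1/\rho$. Then $\int\zeta^2R_ge^{2u}$ is an average of the numbers $\int_{B_t}R_ge^{2u}$ for $\rho\le t\le2\rho$. Hence $\int_{B_\rho}|\nabla u|^2=o(\rho^{n+2})$, and so $\int_{B_\rho}|\nabla u|=o(\rho^{n+1})$. Now (3) gives (ii).

**(ii) ⇒ (i).** Suppose first that $\mu^+$ has infinite mass. Choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\int\chi\,d\mu^+\ge\|\mu^-\|+n$. Put
$$\sigma=\chi\mu^+-\mu^-,\qquad \psi=u-v_\sigma.$$
Since $|x-y|\le(1+|x|)(1+|y|)$, we have $-v_{\mu^-}\le\|\mu^-\|\log(1+|x|)+C$. Also $v_{\chi\mu^+}=-\|\chi\mu^+\|\log(1+|x|)+O(1)$. Therefore
$$e^u\le Ce^\psi(1+|x|)^{-n}.\tag{7}$$
Moreover, $(-\Delta)^{n/2}\psi\ge0$, and $\int_{B_\rho}|\psi|=o(\rho^{n+2})$ by (ii) and (5).

These last two properties imply that $\psi$ is superharmonic. To prove this we may mollify, and so assume $\psi$ is smooth. The positive function $\Gamma(y)=(n-2)\gamma_n^{-1}|y|^{-2}$ satisfies $(-\Delta)^{n/2}\Gamma=-\Delta\delta_0$. Let $\varphi\ge0$ be smooth, equal to $1$ on $B_1$, and supported in $B_2$. Integration by parts gives
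$$0\le\int\Gamma(y)\varphi(y/\rho)\,(-\Delta)^{n/2}\psi(x+y)\,dy
=-\Delta\psi(x)+O\Bigl(\rho^{-n-2}\int_{B_{2\rho}(x)}|\psi|\Bigr).$$
Letting $\rho\to\infty$ gives $-\Delta\psi\ge0$.

Fix $T\in\mathbb R$, and set $\phi=(T-\psi)^+$ and $\eta=(1-d/r)^+$. By completeness, $\eta$ has compact support. Also $|\nabla\eta|\le e^u/r$ and $\phi e^\psi\le e^T$. Testing $-\Delta\psi\ge0$ with $\eta^2\phi$ and using (7), we get
$$\int\eta^2|\nabla\phi|^2\le4\int\phi^2|\nabla\eta|^2\le\frac{Ce^{2T}}{r^2}\int(1+|x|)^{-2n}.$$
Letting $r\to\infty$ shows that $\phi$ is constant. As $T$ is arbitrary, $\psi$ is constant. But then (7) contradicts completeness.

Thus $\mu$ is finite. The function $h=u-v_\mu$ is polyharmonic and satisfies $\int_{B_\rho}|h|=o(\rho^{n+2})$. Interior estimates give $\nabla^2h=0$, so $h$ is constant by Lemma 6. ∎

## 4. Proof of Theorem 1

By Theorem 2 it suffices to prove the following statement, which involves no assumption on $Q_g$.

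**Proposition 7.** *If $\Lambda(g)<\Lambda_n$, then $\int_{B_\rho}|u|=O(\rho^{n+\lambda})$ for some $\lambda<2$.*

The difficulty is that geodesic and Euclidean balls are not comparable a priori. We therefore work on the level sets of a function that controls both the conformal factor and the distance. On these sets we use a coarea and isoperimetric argument of the type introduced by Maz'ya and Talenti.

*Proof.* Use the inverted coordinate $y=x/|x|^2$, with $0<|y|\le1$. Then $g=e^{2\tilde u}|dy|^2$, where $\tilde u(y)=u(x)-2\log|y|$, and (2) holds for $\tilde u$. Until the last paragraph of the proof, all sets and integrals are in this punctured ball. Define
$$f=\log(e+d),\qquad F=\max\{\tilde u,f\},\qquad P=1+|\nabla\tilde u|,\qquad W=\bigl(R_g^-e^{2\tilde u}/\kappa_n\bigr)^{1/2}.$$
The function $F\ge1$ is locally Lipschitz. By completeness, it tends to $\infty$ as $y\to0$. Since $|\nabla f|\le e^{\tilde u-f}$, at almost every point
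$$\text{either}\quad\nabla F=\nabla\tilde u\quad\text{or}\quad|\nabla F|\le1.\tag{8}$$
In particular, $|\nabla F|\le P$. Since $\{F<t\}\subset\{d<e^t\}$, the hypothesis provides $0<A<2^{n-1}\omega_n$ such that
$$\int_{\{F<t\}}W^n\le At^n\quad\text{for all large }t.\tag{9}$$

**Step 1: a weighted gradient estimate.** Let $0<\varepsilon\le1/4$. Let $\vartheta>0$ be locally Lipschitz on $[1,\infty)$, with $|\vartheta'|\le\varepsilon\vartheta$. Let $\varphi\ge0$ be Lipschitz with compact support in $B_1$; it need not vanish at $0$. Writing $\vartheta$ for $\vartheta(F)$, we claim that
$$(1-2\varepsilon)\|\varphi\vartheta P\|_2\le\|\varphi\vartheta W\|_2+3\|\varphi\vartheta\|_2+2\|\vartheta\nabla\varphi\|_2.\tag{10}$$

Put $\chi(t)=\min\{1,(k-t)^+\}$ and $\zeta=\chi(F)\varphi\vartheta$. Then $\zeta$ has compact support in the punctured ball. Since $-1\le\chi'\le0$, (8) gives $\chi'(F)\nabla F\cdot\nabla\tilde u\le|\nabla\tilde u|$. Hence
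$$\nabla\zeta\cdot\nabla\tilde u\le\bigl(\varphi\vartheta+\varepsilon\zeta P+\vartheta|\nabla\varphi|\bigr)|\nabla\tilde u|.$$
Insert this in (2) and use $4/(n-2)\le2$. For nonnegative numbers, $X^2\le Y^2+XZ$ implies $X\le Y+Z$. Thus
$$\|\zeta\nabla\tilde u\|_2\le\|\zeta W\|_2+2\|\varphi\vartheta\|_2+2\varepsilon\|\zeta P\|_2+2\|\vartheta\nabla\varphi\|_2.$$
Add $\|\zeta\|_2$ to both sides, absorb the finite term $2\varepsilon\|\zeta P\|_2$, and let $k\to\infty$. This proves (10).

**Step 2: $F\in L^q$ for some $q>n/2$.** Fix $\varepsilon\in(0,1/4]$ and $K>n$ such that
$$A<(1-2\varepsilon)^n\Bigl(1-\frac n{2K}\Bigr)^n2^{n-1}\omega_n.\tag{11}$$
Set
$$G=\log F,\qquad m(t)=|\{G>t\}|,\qquad M(t)=\int e^{-K(t-G)^+}dy.$$
The function $M$ is positive, Lipschitz and nonincreasing. It satisfies
$$m\le M,\qquad M'=-K(M-m)\quad\text{a.e.}\tag{12}$$
Choose $t_0>\max_{1/2\le|y|\le1}G$ so large that $Ke^{-t_0}\le\varepsilon$ and that (9) holds for $t\ge e^{t_0}$. For $T>t_0$ define
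$$\ell(T)=\log\frac{M(t_0)}{M(T)},\qquad \tau=\min\{\max\{G,t_0\},T\},$$
$$w=M(\tau)^{-1/n},\qquad \eta=e^{-\tau-2(G-T)^+}.$$
Constants in this step do not depend on $T$. By Fubini's theorem and (12),
$$\int w^n=\frac{\omega_n}{M(t_0)}+\int_{t_0}^Tm\,(1/M)'\,dt\le C+\ell(T).\tag{13}$$
By Fubini's theorem and (9),
$$\int\eta^nW^n\le\int_{t_0}^TAe^{nt}\,ne^{-nt}\,dt+\int_T^\infty Ae^{nt}\,2ne^{nT-2nt}\,dt\le nAT+2A.\tag{14}$$

Take $\vartheta=\eta w^{(n-2)/2}$. As a function of $G$, its logarithm is $K$-Lipschitz, and it is constant for $G\le t_0$. As a function of $F$ it therefore satisfies $|\vartheta'|\le Ke^{-t_0}\vartheta\le\varepsilon\vartheta$. Fix a cutoff $0\le\varphi\le1$ equal to $1$ on $B_{1/2}$. Then (10), Hölder's inequality, (13) and (14) give
$$(1-2\varepsilon)\|\varphi\vartheta P\|_2\le\bigl((nAT)^{1/n}+C\bigr)(C+\ell(T))^{\frac{n-2}{2n}}.\tag{15}$$

For $t>t_0$, the set $\{G>t\}\cup\{0\}$ is open and has boundary contained in $\{G=t\}$. The coarea formula, the isoperimetric inequality and (12) yield
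$$\begin{aligned}
\int_{\{t_0<G<T\}}|\nabla G|\,w^{n-1}&\ge n\omega_n^{1/n}\int_{t_0}^T\Bigl(\frac mM\Bigr)^{\frac{n-1}n}dt\\
&\ge n\omega_n^{1/n}\int_{t_0}^T\frac mM\,dt=n\omega_n^{1/n}\Bigl(T-t_0-\frac{\ell(T)}K\Bigr).
\end{aligned}$$
On $\{t_0<G<T\}$ we have $\varphi=1$ and $|\nabla G|\le P/F=\eta P$. So the left side is at most $\|\varphi\vartheta P\|_2\|w^{n/2}\|_2$. Combining this with (13) and (15),
$$(1-2\varepsilon)\,n\omega_n^{1/n}\Bigl(T-t_0-\frac{\ell(T)}K\Bigr)\le\bigl((nAT)^{1/n}+C\bigr)(C+\ell(T))^{\frac{n-1}n}.$$
Let $\beta=\liminf_{T\to\infty}\ell(T)/T\in[0,K]$. Dividing by $T$ and passing to the limit gives
$$(1-2\varepsilon)\,n\omega_n^{1/n}(1-\beta/K)\le(nA)^{1/n}\beta^{\frac{n-1}n}.$$
If $\beta\le n/2$, this contradicts (11). So $\beta>n/2$. Since $m(T)\le M(t_0)e^{-\ell(T)}$, we get $F=e^G\in L^q$ for every $q\in(n/2,\beta)$.

**Step 3: the growth of $u$.** Fix such a $q$. Then $q>2$ and $\lambda:=n/q<2$. For small $s>0$, put $S=s^{-\lambda}$ and $\vartheta=(S+F)^{-q/2}$. Then $|\vartheta'|\le\vartheta/4$.

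Because $q>2$, summing (9) over the levels $2^kS$ gives $\|\vartheta W\|_n\le CS^{1-q/2}$. Apply (10) with a standard cutoff equal to $1$ on $B_s$ and supported in $B_{2s}$. By Hölder's inequality,
$$\|\vartheta P\|_{L^2(B_s)}\le Cs^{(n-2)/2}S^{1-q/2}=Cs^{n-1-\lambda}.$$
By Step 2, $\int_{B_s}\vartheta^{-2}\le C\bigl(s^nS^q+\int F^q\bigr)\le C$. The Cauchy–Schwarz inequality now gives
$$\int_{B_s}|\nabla\tilde u|\,dy\le Cs^{n-1-\lambda}.$$

Return to the coordinate $x$. We have $|\nabla_xu|\le|y|^2|\nabla_y\tilde u|+2|y|$ and $dx=|y|^{-2n}dy$. Hence, for large $\rho$,
$$\int_{B_{2\rho}\setminus B_\rho}|\nabla u|\,dx\le C\rho^{n-1+\lambda}.$$
By (3), the spherical means of $|u|$ are $O(\rho^\lambda)$. This proves Proposition 7, and with it Theorem 1. ∎

## 5. Proof of Theorem 3(a)

After scaling $g$, assume $u=v=v_\mu$. For $k\ge0$ set
$$A_k=\{2^k\le|x|<2^{k+1}\},\qquad A_k^*=\{2^{k-1}\le|y|\le2^{k+2}\},$$
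$$c_k=\int\log\frac{|y|}{|y|+2^k}\,d\mu(y),\qquad \ell_k=2^ke^{c_k}.$$
Since $|c_{k+1}-c_k|\le\|\mu\|\log2$, we have $\ell_{k+1}\le C\ell_k$.

Let $x\in A_k$. The ratio $(|y|+2^k)/|x-y|$ is always at least $1/2$, and it is at most $3$ when $y\notin A_k^*$. Hence
$$|v(x)-c_k|\le C+\int_{A_k^*}\log\frac{2^{k+3}}{|x-y|}\,d|\mu|(y).\tag{16}$$
As $|\mu|(A_k^*)\to0$, Jensen's inequality gives $\int_{A_k}e^{p(v-c_k)}\le C_p2^{kn}$ for each $p>0$. Now use $|R_g|e^{2v}\le CI_2$, estimate (4) with exponent $3/2$, and Hölder's inequality. We obtain
$$V_g(A_k)\le C\ell_k^n,\qquad \int_{A_k}|R_g|\,dV_g\le C\ell_k^{n-2}.\tag{17}$$

Using $|x-y|\ge\bigl||x|-|y|\bigr|$ in (16), we see that the average of $\min_{|x|=t}v$ over $t\in[2^k,2^{k+1}]$ is at least $c_k-C$. By Jensen's inequality, every curve crossing $A_k$ has $g$-length at least
$$\int_{2^k}^{2^{k+1}}\min_{|x|=t}e^{v}\,dt\ge c\,\ell_k.$$
Thus, if $r\ge1$ and $D_r$ meets $A_N$, then $\sum_{k\le N}\ell_k\le Cr$. Summing (17) proves (a). ∎

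## 6. Proof of Theorem 3(b)

Write $u=v+h$, where $v=v_\mu$ and $h$ is nonconstant and polyharmonic. We first rescale $h$. In the transcendental case, the choice of scale follows the idea behind Wiman–Valiron theory and Zalcman's lemma.

**Lemma 8.** *There are maps $X_j(z)=x_j+s_jz$ with $s_j>0$, numbers $L_j\to\infty$, and a smooth function $H$ on $\mathbb R^n$ with the following properties, where $U=\{0<H<1\}$.*

* (B1) *$H_j:=L_j^{-1}h\circ X_j\to H$ in $C^2_{\rm loc}$, and $\nabla H\ne0$ on $U$.*
* (B2) *$|\log s_j|+\log(1+|x_j|)=o(L_j)$, and $L_j^{-1}v^*\circ X_j\to0$ in $L^1_{\rm loc}$.*
* (B3) *For $z\in U$, $\limsup_j L_j^{-1}\max_{0\le t\le1}h(tX_j(z))\le H(z)$.*
* (B4) *$\int_U|\nabla H|^n\ge2^{n-1}\omega_n$. Equality forces $h=a|x-x_0|^2+c$ with $a>0$. The integral is infinite unless $h$ is a polynomial with positive definite leading form.*

*Proof.* We use the following fact twice. If a smooth function $\varphi$ on $S^{n-1}$ or $\mathbb R^{n-1}$ is positive somewhere and has a zero, then
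$$\int_{\{\varphi>0\}}|\nabla\log\varphi|^n=\infty.\tag{18}$$
Otherwise the functions $\log\max\{\varphi,\delta\}$ would have gradients bounded in $L^n$. Since $n$ exceeds the dimension, Morrey's inequality would bound their oscillation on compact sets. This is false as $\delta\to0$.

*Case 1: $h$ is a polynomial of degree $k$.* Take $x_j=0$, $s_j=j$ and $L_j=j^k$. Let $H=|z|^k\varphi(z/|z|)$ be the leading form of $h$. By Lemma 6, $k\ge2$ and $\varphi\geq0$, so $\varphi>0$ almost everywhere. Properties (B1)–(B3) follow from homogeneity and (5). In polar coordinates,
$$\int_U|\nabla H|^n=\frac1{nk}\int_{\{\varphi>0\}}\bigl(k^2+|\nabla\log\varphi|^2\bigr)^{n/2}d\theta\ge k^{n-1}\omega_n.$$
By (18), this is infinite if $\varphi$ has a zero. It equals $2^{n-1}\omega_n$ only if $k=2$ and $\varphi$ is constant. This gives (B4).

*Case 2: $h$ is not a polynomial.* Let $\mathcal M(\rho)=\max_{\overline B_\rho}|h|$. Analyticity and the estimates $|\partial^\alpha h(0)|\le C_\alpha\rho^{-|\alpha|}\mathcal M(\rho)$ show that $\mathcal M(\rho)/\rho^N\to\infty$ for every $N$. Furthermore,
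$$\mathcal M(2\rho)/\mathcal M(\rho)\to\infty.\tag{19}$$
Otherwise, along some sequence $\rho\to\infty$, the functions $h(\rho\,\cdot)/\mathcal M(\rho)$ would converge smoothly on compact subsets of $B_2$. The limit would be a nonzero analytic function vanishing to infinite order at $0$.

Let $x_j$ maximize $|h(x)|(1-|x|/b_j)^j$ on $\overline B_{b_j}$. For fixed $j$ the maximum tends to infinity with $b_j$. So we may choose $b_j$ such that the maximum is at least $1$ and $\rho_j:=|x_j|\ge j$. Put $L_j=|h(x_j)|$ and $s_j=(b_j-\rho_j)/j$. Maximality gives
$$|h(x)|\le L_j(1-\tau/j)^{-j}\quad\text{if }|x|\le\rho_j+\tau s_j\text{ and }\tau<j.\tag{20}$$
In particular, $L_j=\mathcal M(\rho_j)$, so $j\le\rho_j=L_j^{o(1)}$. By (19) and (20), $\rho_j/s_j\to\infty$. Since the maximum is at least $1$, we also have $\rho_j/s_j\le jL_j^{1/j}=L_j^{o(1)}$. For fixed $K$ and large $j$, (5) therefore gives
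$$\int_{B_K}v^*\circ X_j\le s_j^{-n}\int_{B_{2\rho_j}}v^*\le C(\rho_j/s_j)^n\log\rho_j=L_j^{o(1)}.$$
These estimates prove (B2).

After passing to a subsequence and rotating, $x_j/\rho_j\to e_1$. Then $(|X_j(z)|-\rho_j)/s_j\to z_1$ locally uniformly. By (20), a subsequence of $H_j$ converges smoothly on compact sets to a polyharmonic function $H$ with
$$|H(z)|\le e^{z_1},\qquad |H(0)|=1.$$

The bounded function $\Phi=e^{-z_1}H$ satisfies $(\Delta+2\partial_1+1)^{n/2}\Phi=0$. Hence $\widehat\Phi$ is supported in the compact set $\{\xi_1=0,\ |\xi|=1\}$, and some power of $\xi_1$ annihilates it. So $\Phi$ is a polynomial in $z_1$. Being bounded, it depends only on $z'=(z_2,\dots,z_n)$. Thus
$$H(z)=e^{z_1}\varphi(z').$$
In particular $\partial_1H=H$, which completes (B1).

The convolution of $\Phi$ with a nonzero nonnegative Schwartz function whose Fourier transform is supported in $B_{1/2}$ vanishes identically. Since $\Phi\not\equiv0$, it follows that $\varphi$ changes sign. By (18),
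$$\int_U|\nabla H|^n=\frac1n\int_{\{\varphi>0\}}\bigl(1+|\nabla\log\varphi|^2\bigr)^{n/2}dz'=\infty.$$
This proves (B4).

Finally, fix $z\in U$ and put $\theta_j=X_j(z)/|X_j(z)|$, so that $\theta_j\to e_1$. The segment from $X_j(z)$ to $0$ consists of points $X_j(z-\tau\theta_j)$ with $\tau\ge0$. For $\tau\le K$ we have $H_j(z-\tau\theta_j)\to e^{-\tau}H(z)$ uniformly. On the rest of the segment, (20) gives $|h|/L_j\le e^{z_1-K}+o(1)$. Taking $K$ large proves (B3). ∎

Next we compute the intrinsic distance in the rescaled picture. Below, "in measure" means in measure on each compact subset of $U$.

**Lemma 9.** *Put $u_j=u\circ X_j$, $d_j=d\circ X_j$ and $\delta_j=(L_j/s_j)\,d_je^{-u_j}$. Then, in measure,*
$$\delta_j\to|\nabla H|^{-1},\qquad L_j^{-1}\log d_j\to H,\qquad (d^2R_g)\circ X_j\to-\kappa_n.$$

*Proof.* Write $u_j=v_j+L_jH_j$, where $v_j=v\circ X_j$. By (4), the functions $|\nabla v_j|^2$, $|\Delta v_j|$ and $s_jI_1\circ X_j$ are bounded in $L^1_{\rm loc}$. Thus (1), (B1) and (B2) give, in measure,
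$$(s_j/L_j)^2\,(R_ge^{2u})\circ X_j\to-\kappa_n|\nabla H|^2,\tag{21}$$
$$L_j^{-1}\log\bigl(s_je^{u_j}/L_j\bigr)\to H.\tag{22}$$
It therefore suffices to prove the assertion about $\delta_j$.

*Lower bound.* Fix $K>0$, let $z$ range over a compact subset of $U$, and put $x=X_j(z)$. For large $j$, the ball of radius $Ks_j/L_j$ about $x$ misses the origin, because $h\ge cL_j$ on it. Hence
$$d(x)\ge\int_0^{Ks_j/L_j}\min_{|y-x|=t}e^{u(y)}\,dt.$$
If $|y-x|=\tau s_j/L_j$ with $\tau\le K$, then $h(y)-h(x)\ge-\tau(|\nabla H(z)|+o(1))$ uniformly. Also $e^{v(y)-v(x)}\ge1-|v(y)-v(x)|$. By (6),
$$\delta_j(z)\ge\int_0^Ke^{-\tau(|\nabla H(z)|+o(1))}d\tau-\frac{CK^2}{L_j}\,s_jI_1(X_j(z)).$$
The last term tends to $0$ in measure. Since $K$ is arbitrary, $(|\nabla H|^{-1}-\delta_j)^+\to0$ in measure.

*Upper bound.* The radial segment gives
$$d(x)\le|x|\exp\Bigl(v^*(x)+\max_{0\le t\le1}h(tx)\Bigr).$$
By (B2) and (B3),
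$$(L_j^{-1}\log d_j-H)^+\to0\quad\text{in measure}.\tag{23}$$

Fix $z_0\in U$. Write $\nabla H(z_0)=b\nu$ with $b>0$ and $|\nu|=1$, and let $0<\varepsilon<b/4$. Choose $r_0$ so that $\overline B_{2r_0}(z_0)\subset U$ and $|\nabla H-b\nu|<\varepsilon$ on this ball. We use the inequality
$$|\nabla v_j|\le\varepsilon L_j+\frac{|\nabla v_j|^2}{4\varepsilon L_j}.$$
For $z\in B_{r_0}(z_0)$, $0\le t\le r_0$ and large $j$, it gives
$$u_j(z-t\nu)\le u_j(z)-(b-2\varepsilon)L_jt+a_j(z),$$
where
$$a_j(z)=\frac1{4\varepsilon L_j}\int_0^{r_0}|\nabla v_j(z-t\nu)|^2dt\longrightarrow0\quad\text{in }L^1(B_{r_0}(z_0)).$$
Measuring the $g$-length of the corresponding segment yields
$$d_j(z)\le d_j(z-r_0\nu)+\frac{s_je^{u_j(z)}}{L_j}\cdot\frac{e^{a_j(z)}}{b-2\varepsilon}.$$
We have $H(z-r_0\nu)\le H(z)-(b-\varepsilon)r_0$. So by (22) and (23), the first term on the right, divided by $s_je^{u_j(z)}/L_j$, tends to $0$ in measure. Thus, on $B_{r_0}(z_0)$,
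$$\delta_j\le\frac1{b-2\varepsilon}+o(1)\le\frac1{|\nabla H|-3\varepsilon}+o(1),$$
where the error tends to $0$ in measure. Cover a compact subset of $U$ by finitely many such balls, and then let $\varepsilon\to0$. ∎

To finish the proof of Theorem 3(b), pass to a subsequence along which the limits in Lemma 9 hold almost everywhere in $U$. Put $r_j=e^{L_j}$. For almost every $z\in U$, we have $X_j(z)\in E_\varepsilon\cap D_{r_j}$ for all large $j$. The pullback of $d^{-n}dV_g$ under $X_j$ is $L_j^n\delta_j^{-n}dz$. By Fatou's lemma,
$$\Theta_\varepsilon\ge\liminf_{j\to\infty}L_j^{-n}\int_{E_\varepsilon\cap D_{r_j}}d^{-n}\,dV_g\ge\int_U|\nabla H|^n.$$
All the assertions now follow from (B4). ∎

## 7. Proof of Corollary 4, and sharpness

By Theorem 3(a), condition 1 implies conditions 2 and 4. These imply conditions 3 and 5, respectively.

For the converses, let $\nu$ be a positive locally finite measure and let $k>0$. Integration by parts gives
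$$\limsup_{r\to\infty}\frac1{(\log r)^n}\int_{\{1<d<r\}}d^{-k}\,d\nu\le\frac kn\limsup_{r\to\infty}\frac{\nu(D_r)}{r^k(\log r)^{n-1}}.\tag{24}$$
In each case below we obtain $\Theta_\varepsilon<2^{n-1}\omega_n$ for small $\varepsilon$. Then $g$ is normal by Theorem 3(b).

* Under condition 3, apply (24) with $\nu=V_g$ and $k=n$.
* Under condition 5, take $d\nu=R_g^-dV_g$ and $k=n-2$, and use $R_g^-\ge(\kappa_n-\varepsilon)d^{-2}$ on $E_\varepsilon$.
* If $\liminf d^2R_g>-\kappa_n$, then $E_\varepsilon$ is bounded for small $\varepsilon$, so $\Theta_\varepsilon=0$.
* If $R_g^-$ is in weak $L^p$ with $p\le n/2$, then $E_\varepsilon\cap D_r\subset\{R_g^->(\kappa_n-\varepsilon)r^{-2}\}$ has volume $O(r^{2p})=O(r^n)$. Applying (24) to the restriction of $V_g$ to $E_\varepsilon$ gives $\Theta_\varepsilon=0$. ∎

**All the thresholds are attained.** Let $u=|x|^2$. The metric is complete, has $Q_g=0$, and is not normal. Here $D_r=B_\rho$, where
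$$r=\int_0^\rho e^{t^2}dt\sim\frac{e^{\rho^2}}{2\rho},\qquad \log r\sim\rho^2.$$
Also $R_ge^{2u}=-4n(n-1)-4\kappa_n|x|^2$. Direct integration gives
$$\int_{D_r}(R_g^-)^{n/2}dV_g\sim\Lambda_n(\log r)^n,\qquad V_g(D_r)\sim2^{n-1}\omega_nr^n(\log r)^{n-1},$$
$$\int_{D_r}R_g^-\,dV_g\sim n(n-1)2^{n-1}\omega_nr^{n-2}(\log r)^{n-1},\qquad d^2R_g\to-\kappa_n.$$
Moreover, $R_g^-\in L^p(dV_g)$ for every $p>n/2$, and both integrals in Theorem 2 have exact order $\rho^{n+2}$. Hence the constants and exponents in Theorems 1–3 and Corollary 4 are optimal.

**The hypothesis on $Q_g^-$ is needed.** Let $u=(1+|x|^2)^{\lambda/2}$ with $0<\lambda<2$. The metric is complete, and the same computation gives $\Lambda(g)=(\lambda/2)^{n-1}\Lambda_n<\Lambda_n$. Iterating the identity $-\Delta|x|^{-s}=s(n-2-s)|x|^{-s-2}$ shows that $Q_ge^{nu}\sim-c|x|^{\lambda-n}$ with $c>0$. Thus $Q_g^+$ has compact support, but the total $Q$-curvature is infinite. So in Theorem 1 the integrability of $Q_g^-$ can be neither dropped nor replaced by that of $Q_g^+$.
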